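\documentclass[11pt]{report}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\F}{\mathtt{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Yt}{\widetilde{Y}}
\newcommand{\sZ}{{}^*\Z}
\newcommand{\sC}{{}^*\C}
\newcommand{\aq}{/\!\!/}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\lc}{\operatorname{lc}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\SL}{\mathrm{SL}}

\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

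\title{$\SL(n,\C)$-Character Varieties,\\ Finite Trace Maps and Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be a finitely generated group and let $Y$ be a closed subvariety, of dimension $D$, of its $\SL(n,\C)$-character variety. We prove that there are $D$ elements of $\Gamma$ whose traces define a finite morphism from $Y$ onto $\C^D$. For a free group of rank $r\geq 2$ and any $n\geq 2$, the ring of invariants is therefore a free module of finite rank over a polynomial ring in $(n^2-1)(r-1)$ traces of words. We then show that one more trace presents the character variety as the normalization of a monic hypersurface. This carries the branched covering in Lawton's description of $\SL(3,\C)^{\times 2}\aq\SL(3,\C)$ to every size and every rank.
\end{abstract}

\chapter{Introduction}

Our aim is to present character varieties as finite branched covers of affine space, with traces of group elements as the coordinates.

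The model is the main theorem of Lawton's thesis \cite{L1}. It says that the $\SL(3,\C)$-character variety of the free group $\F_2$ is a hypersurface
$$t^2-Pt+Q=0$$
in $\C^9$, where $t$ is the trace of the commutator and $P,Q$ are explicit polynomials in eight other traces. Since the equation is monic, those eight traces give a finite morphism onto $\C^8$. Earlier forms of the relation are in \cite{T,N,ADS}.

For $\SL(2,\C)$ and free groups of rank $2$ and $3$ the analogous statements go back to Vogt and Fricke; see \cite{G}. In higher rank $r$, Magnus \cite{M} studied a set of $3r-3$ independent traces, and Florentino \cite{Fl} showed that the map they define is not onto for $r\geq 4$. For $\SL(3,\C)$ and any rank, minimal generators are given in \cite{L2} and maximal independent sets of traces in \cite{L3}. The latter paper conjectures that, for $n,r\geq 2$, such trace maps are surjective only in the three cases just mentioned. Presentations have been computed for three $3\times 3$ matrices \cite{H} and for two $4\times 4$ matrices \cite{EGT}. Noether's normalization lemma always gives a finite map to affine space, but its coordinates are combinations of many traces.

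We prove the following for all $n\geq 2$.
\begin{enumerate}
\item If $\Gamma$ is any finitely generated group and $Y$ is any closed subvariety of dimension $D$ of its $\SL(n,\C)$-character variety, then the traces of $D$ suitable elements of $\Gamma$ define a finite surjective morphism $Y\to\C^D$ (Theorem \ref{main}). The same holds for character varieties of reductive subgroups of $\SL(n,\C)$ (Corollary \ref{reductive}).
\item For $\Gamma=\F_r$ with $r\geq 2$, and $D=(n^2-1)(r-1)$, the ring of invariants is a finite free module over the polynomial ring in these $D$ traces. They can be chosen so that, with one more trace $t$, the character variety is the normalization of a hypersurface $t^d+P_1t^{d-1}+\cdots+P_d=0$ in $\C^{D+1}$ (Theorem \ref{free}).
\end{enumerate}
These are existence theorems. Unlike \cite{L1}, we do not give explicit words or equations.

The words are products of large powers of fixed elements, so their traces are exponential polynomials in the exponents. We have to exclude curves that go to infinity while $D$ traces stay bounded. The main difficulty comes from roots of unity. For instance, if $\sigma$ is an $\SL(2,\C)$-representation and $\chi$ is a one-dimensional character, then the trace of $w$ in $\chi\sigma\oplus\chi^{-1}\sigma$ vanishes whenever $\chi(w)^2=-1$, however large $\sigma(w)$ is. We therefore impose arithmetic conditions on the exponents first, going from the word that will be longest to the one that will be shortest, and fix their sizes only at the end.

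Several tools are borrowed. Valuations at ideal points of character varieties are used as in \cite{CS}. Passing to an ultrapower to get uniform statements follows \cite{DS}. Lemma \ref{initial} is an elementary case of the dimension bound for initial degenerations that underlies \cite{BG}. Zeros of families of linear recurrences at roots of unity are studied in \cite{OS}, though we need no Diophantine results.

\section{Character Varieties}

Write $\G=\SL(n,\C)$ with $n\geq 2$. For a finitely generated group $\Gamma$, let $\X(\Gamma)=\Hom(\Gamma,\G)\aq\G$ with its reduced structure. Its points are the conjugacy classes of completely reducible representations. For $g\in\Gamma$ let $t_g$ be the function $[\rho]\mapsto\tr\rho(g)$. By \cite{P}, finitely many of these generate $\C[\X(\Gamma)]$. Fix $u_1,\dots,u_p\in\Gamma$ such that $t_{u_1},\dots,t_{u_p}$ generate.

Throughout, $Y\subset\X(\Gamma)$ is a Zariski closed subset of dimension $D\geq 1$, not necessarily irreducible. A representation is \emph{strongly irreducible} if its restriction to every subgroup of finite index is irreducible.

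Constructible sets are defined over $\C$. Their points over an extension field are the solutions of the same equations and inequations. We put $\dim\emptyset=-\infty$.

\section{Eigenvalue Coordinates}\label{eigen}

Let $\T=(\C^*)^{pn}$, with coordinates $\xi=(\xi_{ib})$ for $1\leq i\leq p$ and $1\leq b\leq n$. Let $\Yt$ be the set of $([\rho],\xi)\in Y\times\T$ such that $\xi_{i1},\dots,\xi_{in}$ are the eigenvalues of $\rho(u_i)$, with multiplicity, for each $i$. The projection $\Yt\to Y$ is finite and onto. Since $t_{u_i}=\sum_b\xi_{ib}$, we may regard $\Yt$ as a closed subset of $\T$, on which every $t_g$ is a polynomial in $\xi$.

Put $\NN=\{1,\dots,n\}^p$. For $\nu\in\NN$ and $m\in\Z^p$ write
$$\xi_\nu=(\xi_{1\nu_1},\dots,\xi_{p\nu_p}),\qquad \xi_\nu^m=\prod_i\xi_{i\nu_i}^{m_i},\qquad u^m=u_1^{m_1}\cdots u_p^{m_p}.$$
For an integer $N$, the symbol $\xi_\nu^N$ means the $N$th power in the group $(\C^*)^p$. An \emph{expression} is a formal sum
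$$s(m)=\sum_{\nu\in\NN}c_\nu(m)\,\xi_\nu^m$$
in which the $c_\nu$ are polynomials in $m$. Its \emph{coefficients} are the coefficients of the $c_\nu$. For $A\subset\NN$, the partial sum over $\nu\in A$ is denoted by $s_A$.

Let $E_i$ be the shift $m_i\mapsto m_i+1$. By the Cayley--Hamilton theorem, $\prod_b(E_i-\xi_{ib})$ kills the function $m\mapsto t_{u^mg}$. Hence at each point of $\Yt$, over any extension field, there is a unique expression
\begin{equation}\label{normalform}
F_g(m)=\sum_\nu c_{g,\nu}(m)\,\xi_\nu^m=t_{u^mg}
\end{equation}
in which $c_{g,\nu}=0$ unless, for every $i$, the index $\nu_i$ is the first $b$ with $\xi_{ib}=\xi_{i\nu_i}$. Each $c_{g,\nu}$ has degree less than $n$ in each variable. The coefficients are found from the values on $\{0,\dots,n-1\}^p$ by solving a linear system. So they are regular functions on each \emph{stratum} of $\Yt$, where a stratum is given by prescribing which equalities $\xi_{ib}=\xi_{ib'}$ hold.

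For $\emptyset\neq B\subset\{1,\dots,n\}$, let $\Yt_{i,B}$ be the open set where $\xi_{ib}\neq\xi_{ib'}$ for all $b\in B$ and $b'\notin B$. On it define
$$\pi_{i,B,g}=\sum_{\nu:\ \nu_i\in B}c_{g,\nu}(0).$$
Decompose each $\rho(u_{i'})^{m_{i'}}$ along generalized eigenspaces. This shows that at a complex point of $\Yt_{i,B}$,
\begin{equation}\label{projector}
\pi_{i,B,g}=\tr\big(\Pi\,\rho(g)\big),\qquad\text{and so}\qquad\pi_{i,B,1}=|B|\neq 0.
\end{equation}
Here $\Pi$ is the spectral projector of $\rho(u_i)$ for the eigenvalues $\xi_{ib}$ with $b\in B$.

\chapter{Exponential Polynomials}

\section{A Topology on the Exponents}

A complex \emph{exponential polynomial} on $\Z^p$ is a finite sum $\sum c_\lambda(m)\lambda^m$ with \emph{bases} $\lambda\in(\C^*)^p$ and polynomials $c_\lambda$. If the bases are distinct, the sum is the zero function only when all $c_\lambda$ are zero. The sets $\{m: s(m)\neq 0\}$, with $s$ an exponential polynomial, form the basis of a topology on $\Z^p$. This is the only topology on $\Z^p$ that we use.

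\begin{lemma}\label{topology}
\begin{enumerate}
\item[(a)] Every coset of $N\Z^p$, $N\geq 1$, is open.
\item[(b)] If $s\neq 0$ and no quotient of two distinct bases of $s$ has finite order, then $\{s\neq 0\}$ is dense.
\item[(c)] Given a point of an open set, any one coordinate can be replaced by arbitrarily large positive values without leaving the set.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The indicator function of a coset is a linear combination of characters.

(b) Suppose $s'(a)\neq 0$. Choose $N$ so that the $N$th powers of all bases of $s$ and $s'$ generate a torsion-free group $\Lambda$. The functions $l\mapsto s(a+Nl)$ and $l\mapsto s'(a+Nl)$ belong to the integral domain $\C[l_1,\dots,l_p][\Lambda]$. The first is nonzero because its bases remain distinct, and the second is nonzero at $l=0$. So their product is nonzero somewhere.

(c) An exponential polynomial in one variable satisfies a recurrence that can be run backwards. If it vanishes at all large integers, it vanishes identically.
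\end{proof}

For $0\leq l\leq D$, let $\Omega_l$ be the set of tuples $(m_{l+1},\dots,m_D)$ with $m_j\in\Z^p$. Thus $\Omega_D$ is a point. Call $\U\subset\Omega_l$ \emph{open} if each slice, obtained by fixing all $m_j$ but one, is open in $\Z^p$. Finite intersections of open sets are open. If $\U\subset\Omega_l$ is open and $l\geq 1$, then $\Z^p\times\U$ is open in $\Omega_{l-1}$.

\section{Valuations and Initial Forms}

Fix a non-principal ultrafilter on the positive integers, and write ${}^*S$ for the ultrapower of a set $S$. Let $\K$ be the ultrapower of $\C((z))$. It has a valuation $v$ with values in $\sZ$, and $v(0)=\infty$. The valuation is trivial on the subfield $\sC$, which contains $\sZ$. For $y\in\K^*$ and $l\in\sZ$, the power $y^l$ is defined factor by factor, and $v(y^l)=l\,v(y)$. An exponential polynomial over $\K$ can therefore be evaluated on $\sZ^p$.

Let $\Delta\subset\sZ$ be a convex subgroup. We write $\beta>\Delta$ or $\beta<\Delta$ if $\beta$ is greater, or less, than every element of $\Delta$. Let $v_\Delta$ be the valuation $v$ taken modulo $\Delta$, with valuation ring $\OO_\Delta$ and maximal ideal $\mm_\Delta$. When a value of $v_\Delta$ is compared with an element of $\sZ$, the latter is also taken modulo $\Delta$.

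The graded ring $\bigoplus_\delta\{v_\Delta\geq\delta\}/\{v_\Delta>\delta\}$ is a domain containing $\sC$. Its part of degree zero is the residue field $\OO_\Delta/\mm_\Delta$. The \emph{initial form} $\ini_\Delta y$ of $y\in\K^*$ is the class of $y$ in degree $v_\Delta(y)$, and $\ini_\Delta 0=0$. We apply $\ini_\Delta$ to tuples entry by entry, and regard the result as a point over the fraction field of the graded ring. The map $\ini_\Delta$ is multiplicative. If each of $y_1,\dots,y_k$ is zero or has $v_\Delta$-value $\delta$, then
\begin{equation}\label{rule}
\sum_i\ini_\Delta y_i=
\begin{cases}
\ini_\Delta\big(\sum y_i\big)&\text{if }v_\Delta\big(\sum y_i\big)=\delta,\\
0&\text{if }v_\Delta\big(\sum y_i\big)>\delta.
\end{cases}
\end{equation}

\begin{lemma}\label{initial}
For each constructible $Z\subset\C^k$ there is a closed $Z'\subset\C^k$, with $\dim Z'\leq\dim Z$, having the following property. If $\Delta'\subset\Delta$ are convex subgroups, $y\in\K^k$ and $\ini_\Delta y\in Z$, then $\ini_{\Delta'}y\in Z'$.
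\end{lemma}

\begin{proof}
We may assume $Z\neq\emptyset$. For each set of $\dim Z+1$ coordinates, choose a nonzero polynomial $Q$ in those coordinates that vanishes on $Z$. Let $Q'$ be the product of all nonempty partial sums of the terms of $Q$. Let $Z'$ be the common zero set of the $Q'$. On $Z'$ any $\dim Z+1$ coordinates are algebraically dependent, so $\dim Z'\leq\dim Z$.

Suppose $Q(\ini_\Delta y)=0$. If all terms of $Q$ vanish at $y$, they also vanish at $\ini_{\Delta'}y$. Otherwise let $\mu$ be the least valuation of a term at $y$. The homogeneous part of lowest degree of the equation $Q(\ini_\Delta y)=0$ gives $v(Q(y))-\mu>\Delta$. Hence $v(Q(y))-\mu>\Delta'$. By \eqref{rule}, the sum of those terms whose valuation at $y$ lies in $\mu+\Delta'$ vanishes at $\ini_{\Delta'}y$. In both cases $Q'(\ini_{\Delta'}y)=0$.
\end{proof}

\section{Estimates}

\begin{lemma}\label{interpolation}
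Let $Q_1,\dots,Q_p$ be monic polynomials of degree $q$ whose roots lie in $\K$ and have valuation $0$. Let $C$ be an exponential polynomial over $\K$, each of whose terms is killed by every $Q_i(E_i)$. Let $\beta$ be the least valuation of $C$ on the grid $\{0,\dots,q-1\}^p$. Let $P$ be the polynomial, of degree less than $q$ in each variable, that agrees with $C$ on this grid. Then:
\begin{enumerate}
\item[(a)] $\beta$ is the least valuation of a coefficient of $P$, and $v(C(l))\geq\beta$ for all $l\in\sZ^p$;
\item[(b)] if all the roots lie in $1+\mm_\Delta$ and $\beta\neq\infty$, then $v_\Delta\big(C(l)-P(l)\big)>\beta$ for all $l\in\sZ^p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The coefficients of $P$ and its values on the grid are related by an invertible rational matrix. This gives the first assertion.

For $k\in\Z$, write $E^k\equiv\sum_{k'<q}r_{i,k,k'}E^{k'}$ modulo $Q_i(E)$. Each $r_{i,k,k'}$ is a Laurent polynomial with integer coefficients in the roots of $Q_i$, and
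$$C(l)=\sum_{l'\in\{0,\dots,q-1\}^p}\Big(\prod_i r_{i,l_i,l'_i}\Big)C(l').$$
Replacing all roots by $1$ turns the right side into $P(l)$. These statements hold in almost every factor of the ultrapower, so they hold for $l\in\sZ^p$. In the same way we see that $v(r_{i,k,k'})\geq 0$ for $k\in\sZ$. We also see that replacing the roots $\eta$ by $1$ changes $r_{i,k,k'}$ by an element of valuation at least $\min_\eta v(\eta-1)$. The remaining assertions follow.
\end{proof}

Let $\xi\in\T(\K)$. The \emph{slope} of $\nu\in\NN$ is the vector $v(\xi_\nu)\in\sZ^p$. For an expression $s$ over $\K$, let $s_\alpha$ be the partial sum over the $\nu$ of slope $\alpha$. For those $\nu$ we have $v(\xi_\nu^m)=\alpha\cdot m$.

Now let $\xi\in\Yt(\K)$, and suppose $\Delta$ contains all $v(\xi_{ib})$. Then $\ini_\Delta\xi$ is the residue of $\xi$, and is a point of $\Yt$ over $\OO_\Delta/\mm_\Delta$. Take the expression \eqref{normalform} at this point and lift its coefficients to $\OO_\Delta$, lifting $0$ to $0$. With the bases $\xi_\nu$, this gives an expression $F_g^\Delta$ over $\K$ whose nonzero coefficients are units of $\OO_\Delta$. We keep the name $F_g$ for \eqref{normalform} at $\xi$ itself.

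\begin{lemma}\label{comparison}
For every slope $\alpha$ and every $m\in\sZ^p$,
$$v\big(F_{g,\alpha}(m)-F^\Delta_{g,\alpha}(m)\big)-\alpha\cdot m>\Delta.$$
\end{lemma}

\begin{proof}
Put $H=F_g-F_g^\Delta$. For $m\in\Z^p$ the function $t_{u^mg}$ is a polynomial in $\xi$, so $H(m)\in\mm_\Delta$.

If $v(\xi_{ib})\neq v(\xi_{ib'})$, then $\xi_{ib}-\xi_{ib'}$ is a unit of $\OO_\Delta$. By the Chinese remainder theorem there is $R_i\in\OO_\Delta[E]$ which, modulo $(E-\xi_{ib})^n$, is $1$ when $v(\xi_{ib})=\alpha_i$ and $0$ otherwise. Then $H_\alpha=\prod_iR_i(E_i)\,H$. So $H_\alpha$ also maps $\Z^p$ into $\mm_\Delta$.

Choose $\nu$ of slope $\alpha$. The exponential polynomial $\xi_\nu^{-m}H_\alpha(m)$ has bases of valuation $0$, and maps $\Z^p$ into $\mm_\Delta$. By Lemma \ref{interpolation}(a) it maps $\sZ^p$ into $\mm_\Delta$.
\end{proof}

\chapter{Systems of Exponential Equations}

\section{Regular Systems}

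A \emph{system} is a triple $(J,X,e)$. Here $J\subset\{1,\dots,D\}$ and $e\in\Z$, and $X$ is a constructible set of tuples
$$x=\big(\xi,(s_j)_{j\in J}\big),$$
where $\xi\in\T$ and the $s_j$ are expressions with bases $\xi_\nu$. The polynomials in the $s_j$ have degree at most some bound depending on the system. The coordinates of $x$ are the $\xi_{ib}$ and the coefficients of the $s_j$.

Suppose all elements of $J$ exceed $l$. For $m\in\Omega_l$ and $I\subset J$ put
$$X_I(m)=\{x\in X:\ s_j(m_j)=0\text{ for all }j\in I\}.$$
The system is \emph{regular at $m$} if
\begin{equation}\label{regular}
\dim X_I(m)\leq e+|J\setminus I|
\end{equation}
for all $I\subset J$. So $e$ is the dimension that remains after all the equations are imposed. It may be negative.

\begin{lemma}\label{open}
The set of $m\in\Omega_l$ at which a system is regular is open.
\end{lemma}

\begin{proof}
Suppose the system is regular at $m$, and vary $m_j$ for one $j\in J$. For each $I\subset J\setminus\{j\}$, partition $X_I(m)$ into finitely many irreducible locally closed pieces. By regularity, each piece of dimension exactly $e+|J\setminus I|$ contains a point where $s_j(m_j)\neq 0$. Choose one such point in each. The values of $m_j$ for which $s_j(m_j)\neq 0$ at all the chosen points form an open set, and the system is regular for each of them.
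\end{proof}

\begin{lemma}\label{generic}
Consider finitely many systems $(J,X,e)$ with $\dim X\leq e+|J|$. Suppose each comes with a set $R\subset\NN$ such that, at every point of $X$, every $s_j$ has a nonzero coefficient and involves only indices $\nu\in R$. Put
$$X^{[N]}=\{x\in X:\ \xi_\nu^N\neq\xi_{\nu'}^N\text{ for all distinct }\nu,\nu'\in R\}.$$
Given a nonempty open $\V\subset\Omega_l$ and $N\geq 1$, there are $a\in\V$ and a positive multiple $N'$ of $N$ such that every $(J,X^{[N']},e)$ is regular at $a$.
\end{lemma}

\begin{proof}
Start with any $a\in\V$, and change its components $a_j$ in increasing order of $j$. At step $j$, consider each system with $j\in J$ and each $I\subset J$ whose elements are less than $j$. Partition $X_I(a)$ into finitely many irreducible locally closed pieces. Call a piece \emph{torsion} if, for some distinct $\nu,\nu'\in R$, the quotient $\xi_\nu/\xi_{\nu'}$ is constant of finite order on it.

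An irreducible complex variety is not a countable union of proper closed subsets. So each piece that is not torsion has a point at which none of these quotients has finite order. By Lemma \ref{topology}(b) we can change $a_j$, staying in $\V$, so that $s_j(a_j)\neq 0$ at all these points.

At the end, let $N'$ be a multiple of $N$ and of all the orders met on torsion pieces. Then $X^{[N']}$ misses the torsion pieces and meets each other piece in a dense subset. Therefore
$$\dim X^{[N']}_{I\cup\{j\}}(a)\leq\dim X^{[N']}_I(a)-1$$
whenever $j$ exceeds all elements of $I$. Now \eqref{regular} follows by induction on $|I|$.
\end{proof}

\section{Degeneration}

The next definitions depend on a pair $(\xi,M)$, with $\xi\in\T(\K)$ and $M=(M_1,\dots,M_D)\in(\sZ^p)^D$. For $\U\subset\Omega_l$, we write $M\in{}^*\U$ when $(M_{l+1},\dots,M_D)\in{}^*\U$.

Let $s_j=\sum_\nu c_{j,\nu}(m)\xi_\nu^m$ be an expression over $\K$. The \emph{weight} of a coefficient $c$ of $c_{j,\nu}$ is $v(c\,\xi_\nu^{M_j})$. We call $s_j$ \emph{$\Delta$-homogeneous of weight $\delta_j$} if it has a nonzero coefficient and the weights of all its nonzero coefficients have the same class $\delta_j$ modulo $\Delta$.

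A \emph{$\Delta$-solution} of $(J,X,e)$ is a tuple $x=(\xi,(s_j)_{j\in J})$ over $\K$, with the given $\xi$, such that $\ini_\Delta x\in X$, each $s_j$ is $\Delta$-homogeneous of some weight $\delta_j$, and
\begin{equation}\label{vanish}
v_\Delta\big(s_j(M_j)\big)>\delta_j.
\end{equation}

The following proposition is the key step. For $J_0=\emptyset$ it turns $\Delta$-solutions of a regular system into $\Delta'$-solutions of finitely many regular systems with the same $e$. The set $J_0$ allows further equations, for which no regularity is assumed.

\begin{prop}\label{degeneration}
Let $(J,X,e)$ be a system, $J_0\subset J$, and $\U\subset\Omega_l$ nonempty and open. Suppose \eqref{regular} holds for all $m\in\U$ and all $I\subset J\setminus J_0$. Then there are a nonempty open $\U'\subset\U$ and a finite list of systems $(J',X',e)$, with $J'\subset J$, that are regular at every point of $\U'$ and have the following property.

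Let $(\xi,M)$ be any pair with $M\in{}^*\U'$, and let $\Delta'\subset\Delta$ be convex subgroups. Suppose $x=(\xi,(s_j)_{j\in J})$ satisfies $\ini_\Delta x\in X$, each $s_j$ is $\Delta$-homogeneous of weight $\delta_j$, and
\begin{enumerate}
\item[(i)] for $j\in J\setminus J_0$, inequality \eqref{vanish} holds;
\item[(ii)] for $j\in J_0$, there is a slope $\alpha$ with
$$v_\Delta\big(s_{j,\alpha}(M_j)\big)=\delta_j\qquad\text{and}\qquad v_{\Delta'}\big(s_j(M_j)\big)>v_{\Delta'}\big(s_{j,\alpha}(M_j)\big).$$
\end{enumerate}
Then some system in the list has a $\Delta'$-solution.
\end{prop}

\begin{proof}
We build the list in $n^p$ rounds. A round starts with an integer $N$, an open set $\V\subset\U$ and a point $a\in\V$, such that all points of $\V$ are congruent to $a$ modulo $N$. For the first round take $N=1$, $\V=\U$ and any $a\in\U$.

\medskip
\noindent\emph{One round.} Let $q=n(d+1)$, where $d$ bounds the degrees of the polynomials in the $s_j$. For each nonempty $A\subset\NN$, fix a representative $\nu(A)\in A$ and write $\xi_A=\xi_{\nu(A)}$. Let $P_{j,A}$ be the polynomial, of degree less than $q$ in each variable, that agrees with $\xi_A^{-m}s_{j,A}(m)$ on the grid $a_j+N\{0,\dots,q-1\}^p$. For a partition $\mathcal{P}$ of $\NN$ put
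$$\tilde s_j(m)=\sum_{A\in\mathcal{P}}P_{j,A}(m)\,\xi_A^m.$$
Each coefficient of $P_{j,A}$ is a fixed rational linear combination of products
\begin{equation}\label{products}
c\,(\xi_\nu/\xi_A)^m,\qquad \nu\in A,\quad m\in\Z^p,\quad c\text{ a coefficient of }c_{j,\nu}.
\end{equation}
So the coefficients of $\tilde s_j$ are regular functions of $x$. As functions of $x$ we have
\begin{equation}\label{basepoint}
\tilde s_j(a_j)=s_j(a_j).
\end{equation}

A \emph{type} consists of a partition $\mathcal{P}$, a set $I\subset J\setminus J_0$, and, for each $j\in J\setminus I$, a nonempty set of \emph{retained} coefficients of $\tilde s_j$. Given a type, let $s'_j$ be $\tilde s_j$ with all other coefficients replaced by zero. This defines a morphism
$$\Phi(x)=\big(\xi,(s'_j)_{j\in J\setminus I}\big).$$
Apply Lemma \ref{initial} to $Z=\Phi(X_I(a))$. Let $X'$ be the part of $Z'$ where $\xi\in\T$, the retained coefficients are nonzero, and the others are zero. By hypothesis $\dim X'\leq e+|J\setminus I|$.

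There are finitely many types. Apply Lemma \ref{generic} to the systems $(J\setminus I,X',e)$, with $R=\{\nu(A):A\in\mathcal{P}\}$. It gives $a'\in\V$ and a multiple $N'$ of $N$. Add the systems $(J\setminus I,X'^{[N']},e)$ to the list. Let $\V'$ be the set of points of $\V$ that are congruent to $a'$ modulo $N'$ and at which these systems are regular. It contains $a'$, and it is open by Lemmas \ref{topology}(a) and \ref{open}. The next round starts with $N',\V',a'$. Let $\U'$ be the open set left after the last round.

\medskip
\noindent\emph{Choice of a round.} Now let $\xi,M,\Delta',\Delta,x$ be as in the statement. For $N\geq 1$, let $\mathcal{P}_N$ be the partition of $\NN$ according to the value of $\ini_{\Delta'}(\xi_\nu)^N$. If $N$ divides $N'$, then $\mathcal{P}_{N'}$ is equal to or coarser than $\mathcal{P}_N$. Since $|\NN|=n^p$, there is a round with $\mathcal{P}_N=\mathcal{P}_{N'}$. We work in that round, with $\mathcal{P}=\mathcal{P}_N$. For $\nu\in A\in\mathcal{P}$, the entries of $(\xi_\nu/\xi_A)^N$ lie in $1+\mm_{\Delta'}$. In particular all $\nu\in A$ have the same slope.

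\medskip
\noindent\emph{The new solution.} Let $\mu_j\in\sZ\cup\{\infty\}$ be the least weight of a coefficient of $\tilde s_j$. We have $M_j\equiv a_j$ modulo $N$. Apply Lemma \ref{interpolation} to each $\xi_A^{-m}s_{j,A}(m)$, as a function of $(m-a_j)/N$. This gives
\begin{align}
v\big(s_{j,A}(M_j)\big)&\geq\mu_j\quad\text{for all }A\in\mathcal{P},\label{lower}\\
v_{\Delta'}\big(s_j(M_j)-\tilde s_j(M_j)\big)&>\mu_j\quad\text{if }\mu_j\neq\infty.\label{close}
\end{align}

Since $s_j$ is $\Delta$-homogeneous, all nonzero products \eqref{products} have the same $v_\Delta$-value $\delta_j-v_\Delta(\xi_A^{M_j})$. Let $\phi$ be a coefficient of $\tilde s_j$, viewed as a function of $x$. By \eqref{rule} there are two possibilities:
\begin{itemize}
\item the weight of $\phi(x)$ equals $\delta_j$ modulo $\Delta$, and $\phi(\ini_\Delta x)=\ini_\Delta\phi(x)$;
\item the weight of $\phi(x)$ exceeds $\delta_j$ modulo $\Delta$, and $\phi(\ini_\Delta x)=0$.
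\end{itemize}
Let $I$ be the set of $j\in J$ for which the second possibility holds for all coefficients. By \eqref{basepoint}, $\ini_\Delta x\in X_I(a)$. If $j\in J_0$, then $s_{j,\alpha}$ is a sum of some of the $s_{j,A}$, so (ii) and \eqref{lower} show that $j\notin I$.

Let $j\in J\setminus I$, so that $\mu_j$ has class $\delta_j$ modulo $\Delta$. Then $v_{\Delta'}(s_j(M_j))>\mu_j$. For $j\notin J_0$ this follows from (i) and $\Delta'\subset\Delta$. For $j\in J_0$ it follows from (ii) and \eqref{lower}. By \eqref{close} we get $v_{\Delta'}(\tilde s_j(M_j))>\mu_j$ as well.

Retain the coefficients of $\tilde s_j$ whose weight lies in $\mu_j+\Delta'$. The others have larger weight modulo $\Delta'$. Hence $s'_j$ is $\Delta'$-homogeneous of weight $\mu_j$, and $v_{\Delta'}(s'_j(M_j))>\mu_j$.

We have now defined a type. The retained coefficients fall under the first possibility above, so
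$$\ini_\Delta\Phi(x)=\Phi(\ini_\Delta x)\in Z.$$
By Lemma \ref{initial}, $\ini_{\Delta'}\Phi(x)\in X'$. This point lies in $X'^{[N']}$ because $\mathcal{P}=\mathcal{P}_{N'}$. So $\Phi(x)$ is a $\Delta'$-solution of a system in the list.
\end{proof}

The proposition applies equally to finitely many systems at once. We treat them one after another, shrinking the open set each time.

\chapter{Structure of $\C[\X]$}

\section{Finite Maps onto $\C^D$}

We prove the main theorem with some control on the cosets in which the words lie, as this is needed for the hypersurface. Fix the following data:
\begin{itemize}
\item a closed set $\Sigma\subset Y$ outside of which all points are strongly irreducible;
\item a normal subgroup $\Gamma_0\subset\Gamma$ of finite index $N_0$;
\item elements $\gamma_1,\dots,\gamma_D\in\Gamma$, with $\gamma_j=1$ for $j\leq\dim\Sigma$.
\end{itemize}
The choice $\Sigma=Y$, $\Gamma_0=\Gamma$ and $\gamma_j=1$ is always allowed.

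\begin{lemma}\label{dense}
Let $\gamma\in\Gamma$, and let $\phi_1,\dots,\phi_k$ be linear combinations of matrix coefficients of finite-dimensional representations of $\Gamma$. Suppose that no $\phi_i$ vanishes identically on a coset $\Gamma'\gamma$ with $\Gamma'\subset\Gamma_0$ normal of finite index in $\Gamma$. Then all $\phi_i$ are nonzero at some $g\in\Gamma_0\gamma$.
\end{lemma}

\begin{proof}
Choose $\Gamma'$ so that its image under the direct sum of the representations has connected Zariski closure. On the translate of this closure by $\gamma$, which is irreducible, the $\phi_i$ are nonzero regular functions. Their product cannot vanish on the dense image of $\Gamma'\gamma$.
\end{proof}

By Burnside's theorem, the hypothesis holds for $g\mapsto\tr(\Pi\rho(g))$ whenever $\rho$ is strongly irreducible and $\Pi$ is a nonzero matrix.

Call a pair $(\xi,M)$ \emph{admissible} if the following hold.
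\begin{itemize}
\item We have $\xi\in\Yt(\K)$, and some $v(\xi_{ib})$ is nonzero.
\item In the sequence $M_{1,1},\dots,M_{1,p},M_{2,1},\dots,M_{D,p}$, the first entry exceeds every ordinary integer, and each later entry exceeds every ordinary power of its predecessor.
\end{itemize}
For such a pair put $h_i=-\min_bv(\xi_{ib})$ and $h=\max_ih_i$. Since $\prod_b\xi_{ib}=1$, we have $h_i\geq 0$, $|v(\xi_{ib})|\leq(n-1)h_i$ and $h>0$.

Let $\Delta_0$ be the smallest convex subgroup containing $h$. For $j\geq 1$ let $\Delta_j$ be the smallest convex subgroup containing $M_{j,p}h$. Then $\Delta_0\subset\Delta_1\subset\cdots\subset\Delta_D$, and $M_{j,1}h>\Delta_{j-1}$.

For nonzero $\beta,\beta'\in\sZ$, write $\beta\asymp\beta'$ if each of $|\beta|,|\beta'|$ is at most an ordinary multiple of the other. Call an index $j$ \emph{balanced} if $M_{j,i}h_i\asymp M_{j,i'}h_{i'}$ for some $i\neq i'$ with $h_i,h_{i'}\neq 0$. Let $\theta_l$ be the number of balanced indices greater than $l$.

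The next lemma says that each word with bounded trace lowers $e$ by one, unless its index is balanced.

\begin{lemma}\label{descent}
For $l=D,D-1,\dots,0$ there are elements $g_j\in\Gamma_0\gamma_j$ for $j>l$, a nonempty open set $\U_l\subset\Omega_l$ whose points have all entries divisible by $N_0$, and a finite list $\LL_l$ of systems regular on $\U_l$, with the following property.

Let $(\xi,M)$ be admissible, with $M\in{}^*\U_l$ and $v\big(F_{g_j}(M_j)\big)\geq 0$ for all $j>l$. Then some $(J,X,e)\in\LL_l$ has a $\Delta_l$-solution, satisfies $e\leq l+\theta_l$, and has no balanced index in $J$.
\end{lemma}

\begin{proof}
For $l=D$ take the single system $(\emptyset,\Yt,D)$. Assume the statement for $l=j\geq 1$. We prove it for $l=j-1$.

\medskip
\noindent\emph{Construction.} First apply Proposition \ref{degeneration}, with $J_0=\emptyset$, to the systems in $\LL_j$. We obtain a list $\LL'$ that is regular on a nonempty open set $\U'\subset\U_j$. Fix $a\in\U'$.

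Next we choose $g_j$. If $j\leq\dim\Sigma$, put $g_j=1$ and $W=\emptyset$. If $j>\dim\Sigma$, let $W$ be the preimage of $\Sigma$ in $\Yt$. In that case consider all the sets
$$X_I(a)\cap\{\xi\in\Yt_{i,B}\setminus W\},\qquad (J,X,e)\in\LL',\quad I\subset J.$$
Partition them into finitely many irreducible locally closed pieces, each lying over one stratum, and choose a point in each piece. By \eqref{projector} and Lemma \ref{dense}, there is $g_j\in\Gamma_0\gamma_j$ such that the corresponding function $\pi_{i,B,g_j}$ is nonzero at each chosen point. Write $F=F_{g_j}$.

Now form the following systems, for all $(J,X,e)\in\LL'$, all $i$ and $B$, and all $A\subset\NN$:
\begin{enumerate}
\item[(1)] $(\emptyset,\ W,\ j-1)$;
\item[(2)] $\big(J,\ \{x\in X:\ \xi\in\Yt_{i,B}\setminus W,\ \pi_{i,B,g_j}(\xi)=0\},\ e-1\big)$;
\item[(3)] $\big(J\cup\{j\},\ \{(x,s_j):\ x\in X,\ \xi\in\Yt,\ s_j=F_A,\ s_j(0)\neq 0\},\ e-1\big)$.
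\end{enumerate}
All of them are regular at $(0,a)\in\Omega_{j-1}$. For (1), we have $\dim W\leq j-1$. For (2), regularity follows from the choice of $g_j$ when $j>\dim\Sigma$; otherwise the set is empty by \eqref{projector}. For (3), the equation $s_j(0)=0$ has no solutions, and the inequalities \eqref{regular} with $j\notin I$ are those of $(J,X,e)$. By Lemma \ref{open}, these systems are regular on a nonempty open set $\U''\subset N_0\Z^p\times\U'$.

Finally, for each $(J,X,e)$ in the original list $\LL_j$, form the system
$$\big(J\cup\{j\},\ \{(x,s_j):\ x\in X,\ \xi\in\Yt,\ s_j=F\},\ e-1\big).$$
It satisfies \eqref{regular} on $\U''$ for all $I\subset J$. Apply Proposition \ref{degeneration} to these systems with $J_0=\{j\}$. This gives a list $\LL''$ and a nonempty open set $\U_{j-1}\subset\U''$. Let $\LL_{j-1}$ consist of $\LL'$, $\LL''$ and the systems (1)--(3).

\medskip
\noindent\emph{Verification.} Let $(\xi,M)$ be as in the statement for $l=j-1$. Put $\Delta=\Delta_j$ and $\Delta'=\Delta_{j-1}$. By induction, some system in $\LL_j$, with $e\leq j+\theta_j$ and no balanced index, has a $\Delta$-solution $x$. Hence some system in $\LL'$, with the same $e$ and no balanced index, has a $\Delta'$-solution $x'$. If $j$ is balanced, then $j+\theta_j=(j-1)+\theta_{j-1}$, and we are done.

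Suppose $j$ is not balanced. Choose $i$ with $M_{j,i}h_i$ maximal. This number is at least $M_{j,1}h$, and it exceeds every ordinary multiple of $M_{j,i'}h_{i'}$ for $i'\neq i$. Call a slope $\alpha$ \emph{steep} if $\alpha_i=-h_i$. Then
\begin{equation}\label{steep}
\alpha\cdot M_j<\Delta'\qquad\text{for every steep }\alpha.
\end{equation}

\smallskip
\noindent\emph{Case 1: $v(F_\alpha(M_j))-\alpha\cdot M_j>\Delta'$ for every steep $\alpha$.} Let $B=\{b:v(\xi_{ib})=-h_i\}$. The point $\bar\xi=\ini_{\Delta'}\xi$ lies in $\Yt_{i,B}$. If $\bar\xi\in W$, then $\xi$ is a $\Delta'$-solution of (1). If $\bar\xi\notin W$ and $\pi_{i,B,g_j}(\bar\xi)=0$, then $x'$ is a $\Delta'$-solution of a system (2).

Otherwise $\pi_{i,B,g_j}(\bar\xi)\neq 0$. This element is the residue of the sum of the $F^{\Delta'}_\alpha(0)$ over the steep $\alpha$. So for some steep $\alpha$, the expression $s_j=F^{\Delta'}_\alpha$ has a nonzero residue at $m=0$. It is $\Delta'$-homogeneous of weight $\alpha\cdot M_j$. By Lemma \ref{comparison} and the assumption of this case, $v_{\Delta'}(s_j(M_j))>\alpha\cdot M_j$. Thus $(x',s_j)$ is a $\Delta'$-solution of a system (3).

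\smallskip
\noindent\emph{Case 2: $v(F_\alpha(M_j))\leq\alpha\cdot M_j+\delta$ for some steep $\alpha$ and some $\delta\in\Delta'$.} Put $s_j=F^\Delta$. All $v(\xi_\nu^{M_j})$ lie in $\Delta$, so $s_j$ is $\Delta$-homogeneous of weight $0$. Lemma \ref{comparison} gives
$$s_j(M_j)\equiv F(M_j)\quad\text{and}\quad s_{j,\alpha}(M_j)\equiv F_\alpha(M_j)\pmod{\mm_\Delta}.$$
The first congruence shows that $v(s_j(M_j))\geq 0$. The second, with \eqref{steep}, shows that $v(s_{j,\alpha}(M_j))<\Delta'$. Since $s_{j,\alpha}(M_j)\in\OO_\Delta$, its $v_\Delta$-value is $0$. So $(x,s_j)$ satisfies the hypotheses of Proposition \ref{degeneration} with $J_0=\{j\}$. Hence some system in $\LL''$ has a $\Delta'$-solution.

\smallskip
In both cases the system found has no balanced index, and its third entry is at most $j-1+\theta_j=(j-1)+\theta_{j-1}$.
\end{proof}

It remains to account for the balanced indices. This is done with the valuation $v$ itself, that is, with the convex subgroup $\{0\}$.

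\begin{lemma}\label{count}
Let $(J,X,e)$ be regular on $\U\subset\Omega_0$. Let $(\xi,M)$ be admissible with $M\in{}^*\U$, and suppose $J$ contains no balanced index. If the system has a $\{0\}$-solution, then $e>\theta_0$.
\end{lemma}

\begin{proof}
Let $x=(\xi,(s_j))$ be the solution. Let $\Lambda\subset\sZ$ be the group generated by the valuations of its nonzero coordinates. It is free abelian of some rank $k\geq 1$. Let $J_1$ be the set of $j\in J$ such that all $\nu$ with $c_{j,\nu}\neq 0$ have the same slope, and let $J_2=J\setminus J_1$. We show that
\begin{equation}\label{two}
|J_2|+\theta_0\leq k-1\qquad\text{and}\qquad k\leq e+|J_2|.
\end{equation}
Together these give $e\geq\theta_0+1$.

Put $M_{j,0}=1$. If $j\in J_2$, then $s_j$ has two nonzero coefficients of equal weight that belong to different slopes. This gives a relation $\sum_{i=0}^pM_{j,i}\beta_i=0$ with $\beta_i\in\Lambda$ not all zero. The summand of largest absolute value is comparable to another one. So there are nonzero $\beta,\beta'\in\Lambda$ with
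\begin{equation}\label{edge}
M_{j,i}\,\beta\asymp M_{j,i'}\,\beta'\qquad\text{for some }0\leq i'<i\leq p.
\end{equation}
By definition, such a relation also holds for each balanced $j$.

Form a graph whose vertices are the $\asymp$-classes of $\Lambda\setminus\{0\}$. Elements of different classes are linearly independent, so there are at most $k$ vertices. For each $j$ that is balanced or lies in $J_2$, choose one relation \eqref{edge} and join the classes of $\beta$ and $\beta'$ by an edge.

A cycle, including a loop or a double edge, would give a product of factors $(M_{j,i}/M_{j,i'})^{\pm1}$, with distinct $j$, that lies between two positive rational numbers. This is impossible. Indeed, the entry of $M$ in this product that comes last in the admissible sequence occurs only once, and it exceeds every ordinary multiple of the product of the others. So the graph is a forest, which proves the first inequality in \eqref{two}.

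For the second, let $\lc(y)\in\sC$ be the leading coefficient of $y\in\K^*$. The graded ring of $v$ is the group algebra of $\sZ$ over $\sC$, and $\ini_{\{0\}}y=\lc(y)z^{v(y)}$. Consider the $k$-dimensional torus $\Hom(\Lambda,(\sC)^*)$. For $\psi$ in this torus, let $\Psi(\psi)$ be the point obtained from $x$ by replacing each nonzero coordinate $y$ with $\lc(y)\psi(v(y))$.

The morphism $\Psi$ is injective, and it takes the generic point of the torus to $\ini_{\{0\}}x\in X$. So the constructible set $\Psi^{-1}(X)$ has dimension $k$.

Let $j\in J_1$. The nonzero terms of $s_j$ have a common slope, and so its nonzero coefficients have a common valuation. Therefore the value of $s_j(M_j)$ at $\Psi(\psi)$ is a multiple of its value at $\Psi(1)$. The latter is the coefficient of $z^{\delta_j}$ in $s_j(M_j)$, which is zero by \eqref{vanish}.

Represent $M$ by a sequence $m^{(\kappa)}\in\U$. Represent the finitely many numbers $\lc(y)$ by sequences too, which gives complex morphisms $\Psi^{(\kappa)}$. Dimension is a constructible condition in families. By \L o\'s's theorem, for almost all $\kappa$ the set $(\Psi^{(\kappa)})^{-1}(X)$ has dimension $k$ and is mapped injectively into $X_{J_1}(m^{(\kappa)})$. Regularity now gives $k\leq e+|J_2|$.
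\end{proof}

\begin{theorem}\label{main}
Let $\Gamma$ be a finitely generated group, and let $Y$ be a closed subset of dimension $D$ of its $\SL(n,\C)$-character variety. There are $w_1,\dots,w_D\in\Gamma$ such that
$$(t_{w_1},\dots,t_{w_D}):Y\longrightarrow\C^D$$
is a finite surjective morphism. Given $\Sigma$, $\Gamma_0$ and $\gamma_j$ as above, one can take $w_j\in\Gamma_0\gamma_j$.
\end{theorem}

\begin{proof}
Take $g_1,\dots,g_D$, $\U_0$ and $\LL_0$ from Lemma \ref{descent}. Apply Proposition \ref{degeneration} once more, to $\LL_0$ with $J_0=\emptyset$. We get a list $\LL$ that is regular on a nonempty open set $\U\subset\U_0$. For $m\in\U$ put $w_j=u^{m_j}g_j$. The entries of $m$ are divisible by $N_0$, so $w_j\in\Gamma_0\gamma_j$.

By Lemma \ref{topology}(c), we can raise the entries of a point of $\U$ one after another while staying in $\U$. So for each $\kappa\geq 1$ there is $m^{(\kappa)}\in\U$ whose first entry exceeds $\kappa$, and each of whose later entries exceeds the $\kappa$th power of its predecessor.

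Suppose that none of the $m^{(\kappa)}$ gives a finite morphism. Then the composite $\Yt\to\C^D$ is not finite, and being affine it is not proper. By the valuative criterion, there is a point $\xi^{(\kappa)}$ of $\Yt$ over $\C((z))$ that is not defined over $\C[[z]]$, although its image in $\C^D$ is.

The sequences $\xi^{(\kappa)}$ and $m^{(\kappa)}$ define an admissible pair $(\xi,M)$, with $M\in{}^*\U$ and $v(F_{g_j}(M_j))\geq 0$ for all $j$. By Lemma \ref{descent}, some system in $\LL_0$, with $e\leq\theta_0$ and no balanced index, has a $\Delta_0$-solution. Hence some system in $\LL$, with the same two properties, has a $\{0\}$-solution. This contradicts Lemma \ref{count}.

So some $m\in\U$ gives a finite morphism. Its image is closed and has dimension $D$, so it is all of $\C^D$.
\end{proof}

A finite morphism is proper in the classical topology. Thus a set of characters in $Y$ is relatively compact exactly when these $D$ traces are bounded on it.

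\begin{corollary}\label{reductive}
Let $H\subset\SL(n,\C)$ be a reductive algebraic subgroup, and let $D=\dim\Hom(\Gamma,H)\aq H$. The traces of $D$ suitable elements of $\Gamma$ define a finite morphism from $\Hom(\Gamma,H)\aq H$ onto $\C^D$.
\end{corollary}

\begin{proof}
Vinberg \cite{V} proved that $H^{\times r}\aq H\to\G^{\times r}\aq\G$ is finite for every $r$. If $\Gamma$ has $r$ generators, then $\Hom(\Gamma,H)\aq H$ is closed in $H^{\times r}\aq H$. So it maps finitely onto a closed set $Y\subset\X(\Gamma)$ of dimension $D$. Apply Theorem \ref{main} to $Y$.
\end{proof}

\section{Hypersurfaces in $\C^{D+1}$}

Let $\mu_n$ be the group of $n$th roots of unity. Twisting a representation by a character $\Gamma\to\mu_n$ does not change the trace of any element in the kernel of that character. This is why the cosets of the words matter.

\begin{prop}\label{birational}
Let $\Gamma$ be generated by $x_1,\dots,x_r$. Let $Y$ be irreducible of dimension $D\geq r-1$, and suppose $\Sigma\neq Y$ and $\dim\Sigma\leq D-r+1$. Then there are $w_1,\dots,w_{D+1}\in\Gamma$ such that $(t_{w_1},\dots,t_{w_D})$ is finite on $Y$ and $t_{w_1},\dots,t_{w_{D+1}}$ generate the function field $\C(Y)$.
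\end{prop}

\begin{proof}
Let $\Gamma_0$ be the intersection of the kernels of all characters $\Gamma\to\mu_n$. Take the last $r-1$ of the $\gamma_j$ to be $x_1,\dots,x_{r-1}$, and the others to be $1$. Theorem \ref{main} gives $w_1,\dots,w_D$. Let $d$ be the degree of the resulting finite morphism. Choose a point of $(\C^*)^D$ whose fiber consists of $d$ distinct points, none of them in $\Sigma$.

Let $[\rho]\neq[\rho']$ be points of this fiber. We claim that $\tr\rho-\tr\rho'$ does not vanish on any coset $\Gamma'x_r$ with $\Gamma'\subset\Gamma_0$ normal of finite index in $\Gamma$.

Suppose it does. Then the irreducible representations $\rho|_{\Gamma'}$ and $\rho'|_{\Gamma'}$ share a nonzero linear combination of matrix coefficients, so they are isomorphic. After conjugating we may assume that they are equal. For every $g\in\Gamma$, the matrix $\rho(g)^{-1}\rho'(g)$ then commutes with $\rho(\Gamma')$. By Schur's lemma, $\rho'=\epsilon\rho$ for a character $\epsilon:\Gamma\to\mu_n$.

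The traces of $w_1,\dots,w_D$ are nonzero and agree at $\rho$ and $\rho'$. Hence $\epsilon(x_1)=\cdots=\epsilon(x_{r-1})=1$. By Burnside's theorem $\tr\rho$ is not identically zero on $\Gamma'x_r$, so $\epsilon(x_r)=1$ as well. Thus $\rho=\rho'$, a contradiction. This proves the claim.

By Lemma \ref{dense}, there is $w_{D+1}\in\Gamma_0x_r$ whose trace takes $d$ distinct values on the fiber. Its minimal polynomial over $\C(t_{w_1},\dots,t_{w_D})$ has coefficients in $\C[t_{w_1},\dots,t_{w_D}]$, because $t_{w_{D+1}}$ is integral over this normal ring. The minimal polynomial therefore has degree at least $d$, and so $t_{w_{D+1}}$ generates the field extension.
\end{proof}

Now let $\X=\G^{\times r}\aq\G$ be the character variety of $\F_r$, with $r\geq 2$. It is irreducible and normal, of dimension $D=(n^2-1)(r-1)$.

\begin{lemma}\label{codim}
There is a closed set $\Sigma\subset\X$, with $\dim\Sigma\leq D-r+1$, outside of which all points are strongly irreducible.
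\end{lemma}

\begin{proof}
By Jordan's theorem there is $N$ such that $N$th powers commute in every finite subgroup of $\G$. Let $C\subset\G^{\times 2}$ be the set of pairs $(g,g')$ such that either $g^N$ and $g'^N$ commute, or the pair acts reducibly on the Lie algebra of $\G$. Each condition defines a proper closed subset; for the second, recall that $\G$ has Zariski dense subgroups with two generators. So $C$ is a proper closed subset.

A pair outside $C$ generates an infinite group. The Lie algebra of its Zariski closure is nonzero and invariant under the pair. Hence the group is Zariski dense.

Let $C_r\subset\G^{\times r}$ be the set of tuples with $(g_i,g_{i'})\in C$ for all $i\neq i'$. It is closed and invariant under conjugation. Tuples outside $C_r$ are Zariski dense, and so strongly irreducible.

The set $C_1=\{g:\{g\}\times\G\subset C\}$ is a proper closed subset of $\G$. The tuples with all $g_i\in C_1$ have codimension at least $r$. In any other tuple of $C_r$ some $g_i$ lies outside $C_1$, and this confines each of the other $r-1$ entries to a proper closed subset. So $C_r$ has codimension at least $r-1$.

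Let $\Sigma$ be the image of $C_r$ in $\X$, which is closed. Since $C_r$ contains all reducible tuples, it is a union of fibers of $\G^{\times r}\to\X$. Each fiber has dimension at least $n^2-1$. Therefore $\dim\Sigma\leq D-(r-1)$.
\end{proof}

\begin{theorem}\label{free}
Let $n,r\geq 2$, $\X=\SL(n,\C)^{\times r}\aq\SL(n,\C)$ and $D=(n^2-1)(r-1)$. There are words $w_1,\dots,w_{D+1}\in\F_r$ with the following properties.
\begin{enumerate}
\item[(a)] The traces $t_{w_1},\dots,t_{w_D}$ generate a polynomial ring $R$, and $\C[\X]$ is a free $R$-module of finite rank $d$. In particular they define a finite flat morphism from $\X$ onto $\C^D$.
\item[(b)] The relations among $t_{w_1},\dots,t_{w_D}$ and $t=t_{w_{D+1}}$ are generated by a single monic polynomial
$$t^d+P_1t^{d-1}+\cdots+P_d,\qquad P_i\in R.$$
The map $(t_{w_1},\dots,t_{w_{D+1}})$ is the normalization of the hypersurface in $\C^{D+1}$ defined by this polynomial.
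\end{enumerate}
\end{theorem}

\begin{proof}
Take the words given by Proposition \ref{birational} and Lemma \ref{codim}. The ring $\C[\X]$ is finite over $R$ and has dimension $D$, so $R$ is a polynomial ring.

By \cite{HR}, the invariants of a reductive group acting on a smooth complex affine variety form a Cohen--Macaulay ring. So the domain $\C[\X]$ is a projective $R$-module. By the Quillen--Suslin theorem \cite{Q} it is free. This proves (a).

The polynomial in (b) is the minimal polynomial found in the proof of Proposition \ref{birational}. Since it is monic, it generates the kernel of $R[t]\to\C[\X]$. The map from $\X$ to the hypersurface is finite and birational, and $\X$ is normal. This proves (b).
\end{proof}

\subsubsection{Comment 1}
No finite map has fewer than $D$ coordinates. Also, ``normalization'' in Theorem \ref{free} cannot in general be replaced by ``isomorphism''. For example, when $n=r=3$ the dimension is $16$, while every affine embedding needs at least $45$ coordinates \cite{L2}.

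\subsubsection{Comment 2}
The theorems do not extend to all characteristics. In characteristic $\ell$ with $n\geq 2\ell$, take $\ell$ copies of a variable $\SL(2)$-representation and add a trivial summand of dimension $n-2\ell$. Every trace is constant on this family. In particular, for $n\geq 4$ no set of traces gives a finite morphism over $\Z$.

\subsubsection{Comment 3}
For a free group the $u_i$ may be taken to be positive words. With $\Sigma=Y$ all $g_j$ are trivial, so the words in Theorem \ref{main} are then positive too. Hence the conjecture of \cite{L3} on non-surjectivity can hold only for restricted families of words, such as the short words in the known minimal generating sets. We make no claim about those. The proof also gives no bound on the lengths of the $w_j$ or on the degree $d$, which is $2$ for the words of \cite{L1}.

\end{document}
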